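\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]

\def\CB{{\mathcal B}}
\def\CE{{\mathcal E}}
\def\CG{{\mathcal G}}
\def\CH{{\mathcal H}}
\def\CI{{\mathcal I}}
\def\CM{{\mathcal M}}
\def\CO{{\mathcal O}}
\def\CR{{\mathcal R}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\g{{\mathfrak g}}
\def\eps{{\varepsilon}}
\def\im{\operatorname{im}}
\def\Rm{\operatorname{Rm}}
\def\Exp{\operatorname{Exp}}
\def\tr{\operatorname{tr}}
\def\ad{\operatorname{ad}}
\def\la{\langle}
\def\ra{\rangle}
\numberwithin{equation}{subsection}

\begin{document}

\title[Heat kernel transform]
{The heat kernel transform for analytic Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

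\begin{abstract}
The image of the heat kernel transform is determined for every complete
Riemannian manifold with uniformly analytic curvature, in particular for all
compact analytic and all complete locally homogeneous manifolds. The main
result is an exact Gutzmer formula which needs no symmetry: every small Grauert
tube carries an explicit positive weight whose Bergman norm is given by a
Bessel function of the Laplacian.
\end{abstract}

\maketitle

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\section{Introduction}

On a complete analytic Riemannian manifold $M$, the functions $e^{t\Delta}f$
with $f\in L^2(M)$ extend holomorphically to a tube around $M$. The resulting
map $\CH_t$ is the {\it heat kernel transform}. Kr\"otz, Thangavelu and Xu
\cite[Section 1]{KTX2} state the basic problem of the subject in this
generality: find suitable tubes, and characterize the image of $\CH_t$.

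The known answers rest on group theory and differ from case to case. The image
is a Bergman space with a positive weight for $\R^n$ \cite{B}, for compact Lie
groups \cite{H} and for compact symmetric spaces \cite{S}. For the Heisenberg
group there is no invariant non-negative weight, and the image is a sum of two
spaces with oscillating weights \cite{KTX}. The standard Heisenberg
nilmanifold requires three spaces \cite{KTX2}. For non-compact symmetric spaces
the norm involves a shift operator applied to orbital integrals \cite{KOS}.
For those of complex type and their compact quotients, Hall and Mitchell
\cite{HM1,HM2} integrate over a small tube and continue analytically in its
radius. Behind several of these results stands a {\it Gutzmer formula}, which
expresses an integral of $|F|^2$ in the complex domain through the spectral
decomposition of $F|_M$ (cf.\ \cite{La,F,T}).

The purpose of this paper is to show that such a formula holds without any
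group. Let $n=\dim M$, and assume that the curvature tensor satisfies
\begin{equation}\label{UA}
|\nabla^k\Rm|\le K^{k+2}\,k!\qquad(k\ge0)
\end{equation}
on $M$ for some $K>0$. This covers all compact analytic manifolds and their
coverings, all homogeneous Riemannian manifolds, and all manifolds covered by
these. Nothing is assumed about the injectivity radius. Let
$X_r=\{v\in TM:|v|<r\}$ be the Grauert tube, $dv$ the Liouville measure and
$D=\sqrt{-\Delta}$. We construct, for $0<r\le r_0(n,K)$, an explicit
{\it positive} function $w_r$ on $X_r$ such that
\begin{equation}\label{main}
\int_{X_r}|F(v)|^2\,w_r(v)\,dv
=\Big\la\Big(\frac rD\Big)^{n/2}I_{n/2}(2rD)\,F,\;F\Big\ra_{L^2(M)}\,.
\end{equation}
Here $I_\nu$ is the modified Bessel function. The square integrable
holomorphic functions on $X_r$ are exactly the extensions of those
$F\in L^2(M)$ for which the right side is finite (Theorem \ref{gutzmer}).

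The right side of \eqref{main} is the same as in $\R^n$, so the weight absorbs
the entire effect of curvature. In particular, on {\it every} compact analytic
manifold the complexified eigenfunctions are an {\it orthogonal} basis of a
weighted Bergman space. As far as I know, exact orthogonality was available
only for special locally homogeneous metrics (cf.\ \cite{La,HM2}). For general
compact $M$ one has the theorem of Boutet de Monvel \cite{BdM}, proved by
microlocal methods in \cite{Le,S2,Z}, which gives an equivalence of norms. For
small radii, \eqref{main} turns this equivalence into an identity and extends
it to non-compact manifolds.

The image of $\CH_t$ can be read off from \eqref{main}. Write $\CG_F(r)$ for
the left side. Then $F$ lies in $\im\CH_t$ if and only if $\CG_F$ continues
analytically to $(0,\infty)$ and the integral
\begin{equation}\label{iso}
\frac1{t\,(2t)^{n/2}}\int_0^\infty\CG_F(r)\,e^{-r^2/2t}\,r\,dr
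\end{equation}
converges. Its value is then $\|\CH_t^{-1}F\|^2$. Truncating \eqref{iso} at
$R\le r_0$ gives a unitary transform of $L^2(M)$ onto a Bergman space with
positive weight. It agrees with $\CH_t$ up to an exponentially small error on
frequencies at most $cR/2t$, for any $c<1$. The positivity which fails for the
Heisenberg group is thus recovered on all our manifolds by a change which is
significant only at high frequencies. We do not determine the largest
admissible $r_0$, and manifolds which violate \eqref{UA} are not treated.

\medskip
The paper is arranged as follows. Section 2 sets up the tube and proves two
estimates. In Section 3 we derive an exact mean value formula on $M$ from
Hadamard's convergent series \cite{Had}. That series was used in the complex
domain in \cite{Z} to study the Poisson kernel. In Section 4 we pair the mean
value of $F$ with $F$, parametrize geodesic segments by their midpoints, and
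let their length become imaginary. The two endpoints then become complex
conjugates, and \eqref{main} follows. Passing from a real to an imaginary
radius, and continuing analytically in the radius, are ideas which Hall and
Mitchell \cite{HM1,HM2} use on symmetric spaces.

Section 5 treats $\im\CH_t$. Besides the results above, it contains a
description by explicit signed weights on one fixed tube, in the spirit of
\cite{KTX}, and an inversion formula. In Section 6 we obtain Gutzmer's formula
for every unitary representation of every connected Lie group.

\renewcommand{\theequation}{\thesubsection.\arabic{equation}}

\section{The Grauert tube}

\subsection{Notation}

Throughout, $M$ is connected, complete and real analytic, and satisfies
\eqref{UA}. On a compact subset of an analytic manifold such a bound follows
from Cauchy's estimates. On a locally homogeneous manifold the left side of
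\eqref{UA} is constant. This accounts for the examples named above. The
numbers $\rho,\delta,\eps,C_0,r_0$ below depend only on $n$ and $K$. We shall
decrease $r_0$ finitely many times.

We identify $M$ with the zero section of $TM$. Let $\gamma_v$ be the geodesic
with initial velocity $v$, and let $\Phi_sv=\gamma_v'(s)$ be the geodesic
flow. The measure $dv$ is the product of the Riemannian measure and Lebesgue
measure on the fibers. Liouville's theorem says that
\begin{equation}\label{liou}
\int_{TM}h(\Phi_sv)\,dv=\int_{TM}h(v)\,dv\qquad(s\in\R),
\end{equation}
and likewise on the unit sphere bundle $SM$.

For $F\in L^2(M)$ let $\mu_F$ be the spectral measure of $D$, so that
$\la m(D)F,F\ra=\int m\,d\mu_F$. We call $F$ {\it band limited} if $\mu_F$ has
compact support. For $\nu\ge\frac12$ put
\begin{equation}\label{psi}
\psi_\nu(x)=\sum_{k=0}^\infty\frac{x^{2k}}{k!\,\Gamma(\nu+k+1)}
=\frac1{\sqrt\pi\,\Gamma(\nu+\frac12)}
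\int_{-1}^1e^{2x\eta}(1-\eta^2)^{\nu-\frac12}\,d\eta\,.
\end{equation}
Thus $\psi_\nu(x)=x^{-\nu}I_\nu(2x)$, and for $x\ge0$ this is comparable to
$(1+x)^{-\nu-\frac12}e^{2x}$. Finally we write $q^{[b]}=q^b/\Gamma(b+1)$ for
$q>0$, and $q^{[b]}=0$ for $q\le0$.

\subsection{Normal coordinates and the complex structure}

Let $|v|\le1$ and choose a parallel orthonormal frame along $\gamma_v$. It
identifies $T_{\gamma_v(\sigma)}M$ with $\R^n$. Let $g(\sigma,Y)$ be the matrix
at $Y\in\R^n$ of the metric pulled back by $\exp_{\gamma_v(\sigma)}$.

\begin{lem}\label{metric}
There is $\rho>0$ such that $g$ extends holomorphically to the set
$\{|\sigma|<\rho,\ |Y|<\rho\}$ in $\C\times\C^n$. There it satisfies
$\|g-I\|\le\frac12$ and $g=I+O(|Y|^2)$, uniformly in $v$.
\end{lem}

\begin{proof}
Let $\CR(\sigma,Y)$ be the curvature tensor at $\exp_{\gamma_v(\sigma)}Y$,
written in the frame obtained by radial parallel transport. It is real
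analytic, with Taylor series
$$
\sum_{j,k\ge0}\frac{\sigma^j}{j!\,k!}\,
(\nabla^{j+k}\Rm)(\underbrace{v,\dots,v}_j,\underbrace{Y,\dots,Y}_k)\,.
$$
By \eqref{UA} the series converges, and is bounded by $2K^2$, for complex
arguments with $|\sigma|+|Y|\le1/(2K)$. Now $g=J(1)^{\top}J(1)$, where the
matrix $J(\tau)$ solves the Jacobi equation
$$
J''+\CR(\sigma,\tau Y)(J,Y)Y=0,\qquad J(0)=0,\quad J'(0)=I.
$$
Hence $J(1)$ is holomorphic in $(\sigma,Y)$ and equals $I+O(K^2|Y|^2)$.
\end{proof}

We recall the {\it adapted complex structure} of \cite{GS,LS}. Fix $x\in M$ and
let $\Exp$ be the exponential map of the holomorphic metric $g(0,\cdot)$ at
$x$. Normal coordinates $p$ at $x$ induce coordinates $(p,Y)$ on $TM$, and the
holomorphic charts of the adapted structure are
$$
(p,Y)\mapsto\Exp_p(iY)=p+iY+O(|Y|^2)\,.
$$
By Lemma \ref{metric} there is a uniform $\delta>0$ such that this map has an
invertible differential at $(0,Y)$ for $|Y|<\delta$. Thus $X_\delta$ is a
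complex manifold, in which $M$ is maximally totally real. We take
$r_0<\delta$. Two properties will be used.

First, the formula $\gamma_v(\sigma+i\tau)=\tau\,\Phi_\sigma v$ extends
$\gamma_v$ to a holomorphic map from the strip $|\tau||v|<r$ into $X_r$. Note
that
\begin{equation}\label{leaf}
\gamma_v(i\tau)=\tau v,\qquad\gamma_{cv}(s)=\gamma_v(cs)\quad(c\in\R).
\end{equation}

Second, suppose that for every $x$ the function $F\circ\exp_x$ has a
holomorphic extension $F_x$ to the complex ball of radius $\eps$. Then
$F(v)=F_x(iv)$, $v\in T_xM$, is holomorphic on $X_r$ for
$r\le\min(\eps,\delta)$. Indeed, for small $p$ analytic continuation along the
geodesic gives $F(p,Y)=F_x(\Exp_p(iY))$. A function on $M$ and its holomorphic
extension will be denoted by the same letter.

\subsection{Two estimates}

\begin{lem}\label{band}
If $r_0$ is small enough, every band limited $F$ extends to a square
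integrable holomorphic function on $X_{r_0}$.
\end{lem}

\begin{proof}
We use the interior analyticity estimate for elliptic equations \cite{MN}. If
$U$ solves a homogeneous second order elliptic equation on a ball $B$ centered
at $0$, and the coefficients are bounded and holomorphic on the corresponding
complex ball, then
$$|\partial^\alpha U(0)|\le C^{|\alpha|+1}\alpha!\,\|U\|_{L^2(B)}\,.$$
Here $C$ depends only on the dimension, the radius, the bound on the
coefficients and the ellipticity constant.

The function $U(\cdot,y)=\cosh(yD)F$ satisfies $(\partial_y^2+\Delta)U=0$ on
$M\times\R$. Pull it back by $\exp_x$ and use Lemma \ref{metric}. We find that
$F_x$ exists on a complex ball of uniform radius $\eps$, and that on this ball
$$
|F_x|^2\le C\int_{|y|<\rho}\int_{v\in T_xM,\ |v|<\rho}
|U(\gamma_v(1),y)|^2\,dv\,dy\,.
$$
By \eqref{liou}, the integral of the right side over $x\in M$ is a constant
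times $\int_{-\rho}^\rho\|\cosh(yD)F\|^2\,dy$, which is finite. It remains to
take $r_0\le\eps$.
\end{proof}

\begin{lem}\label{max}
Let $0<r''<r'\le r_0$, and let $F$ be holomorphic and square integrable on
$X_{r'}$. Then
$$
F^*(e)=\sup_{|\zeta|\le r''}|F(\gamma_e(\zeta))|\qquad(e\in SM)
$$
belongs to $L^2(SM)$. In particular $F|_M\in L^2(M)$.
\end{lem}

\begin{proof}
Let $h$ be holomorphic on the square $Q=\{\sigma+i\tau:|\sigma|,|\tau|<r'\}$.
Since $|h|^{1/n}$ is subharmonic, H\"older's inequality gives
$$
\sup_{|\zeta|\le r''}|h|^2\le C\Big(\int_Q|h|^{1/n}\Big)^{2n}
\le C\Big(\int_Q|\tau|^{-\frac{n-1}{2n-1}}\Big)^{2n-1}
\int_Q|h|^2|\tau|^{n-1}\,,
$$
and the first integral on the right is finite. Apply this to
$h=F\circ\gamma_e$ and integrate over $SM$. By Liouville's theorem we have, for
every $\sigma$,
$$
\int_{SM}\int_{-r'}^{r'}|F(\tau\Phi_\sigma e)|^2\,|\tau|^{n-1}\,d\tau\,de
=2\int_{X_{r'}}|F|^2\,dv\,.
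$$
The lemma follows.
\end{proof}

\section{An exact mean value formula}

The construction in this section is essentially Hadamard's \cite{Had}. We
give the proofs because we need uniform constants and holomorphic dependence
on the base point.

\subsection{The Hadamard coefficients}

Work in normal coordinates $Y$ at a point $x$. Put $\theta=(\det g)^{1/2}$,
$P=\theta^{1/2}\Delta\,\theta^{-1/2}$ and $\CE=\sum Y_j\partial_j$. Define
\begin{equation}\label{rec}
h_0=1,\qquad h_{k+1}(Y)=\int_0^1\tau^k(Ph_k)(\tau Y)\,d\tau\,.
\end{equation}
Then $(\CE+k+1)h_{k+1}=Ph_k$. So the functions $u_k=\theta^{-1/2}h_k$ satisfy
\begin{equation}\label{transport}
\big(\CE+k+\tfrac12\CE\log\theta\big)u_k=\Delta u_{k-1},\qquad u_{-1}=0\,.
\end{equation}
They are the usual coefficients of the short time expansion of the heat
kernel. We set $A_k=\theta u_k$. As $x$ varies, $A_k$ becomes a function on a
neighborhood of $M$ in $TM$. Along a geodesic we write it as $A_k(\sigma,Y)$,
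in the notation of Lemma \ref{metric}.

\begin{lem}\label{coeff}
The function $A_k(\sigma,Y)$ is holomorphic for $|\sigma|<\rho$,
$|Y|<\rho/4$. There $|A_k|\le C_0^{k+1}k!$ and $A_0=1+O(|Y|^2)$, uniformly in
the geodesic.
\end{lem}

\begin{proof}
By Lemma \ref{metric}, the functions $\theta^{\pm1/2}$ and the coefficients of
$P$ are holomorphic and uniformly bounded for $|\sigma|<\rho$, $|Y|<\rho/2$.
Fix $k\ge1$, and let $N_j$ be the supremum of $|h_j|$ over
$|Y|<\frac\rho2-\frac{j\rho}{4k}$. Cauchy's estimates and \eqref{rec} give
$N_{j+1}\le Ck^2N_j/(j+1)$ for $j<k$. Therefore
$N_k\le C^kk^{2k}/k!\le(Ce^2)^kk!$. Finally $A_k=\theta^{1/2}h_k$ and
$A_0=\theta^{1/2}$.
\end{proof}

From now on $r_0\le\rho/16$ and $C_0r_0^2\le\frac12$.

\subsection{The mean value operators}

Let $a\ge0$ and $\nu=a+\frac n2$. For real $s$ with $|s|<r_0$ define
\begin{equation}\label{M}
\CM_sF(x)=\pi^{-n/2}\int_{T_xM}F(\gamma_v(2s))
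\sum_{k=0}^\infty s^{2k}A_k(2sv)\,(1-|v|^2)^{[a+k]}\,dv\,.
\end{equation}
The integral runs over $|v|<1$. By Lemma \ref{coeff} the series converges
uniformly and is bounded. So by the Cauchy--Schwarz inequality and
\eqref{liou}, the operators $\CM_s=\CM_{-s}$ are uniformly bounded on
$L^2(M)$.

\begin{prop}\label{mean}
For $|s|<r_0$ one has $\CM_s=\psi_\nu(isD)$ on $L^2(M)$.
\end{prop}

\begin{proof}
Both operators are bounded, so it suffices to apply them to a band limited
$F$. Both sides are then holomorphic in $a$ for $\operatorname{Re}a>0$ and
continuous as $a\to0^+$. Hence we may assume that $a>2$, and also that $s>0$.

Substitute $Y=2sv$ and put $q=s^2-|Y|^2/4$. Then
$$
\CM_sF(x)=(4\pi)^{-n/2}\int F(\exp_xY)\,s^{-2\nu}G(s,Y)\,\theta(Y)\,dY,
\qquad G=\sum_ku_k\,q^{[a+k]}\,.
$$
The function $G$ is supported in $|Y|\le2s$. As $a>2$, the series converges in
$C^2$ by Lemma \ref{coeff} and Cauchy's estimates. Consider the operators
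$$
L_\pm=\frac14\Big(\partial_s^2+\frac{1\pm2\nu}s\,\partial_s\Big),
\qquad\text{which satisfy}\quad L_+s^{-2\nu}=s^{-2\nu}L_-\,.
$$
We have $L_-q^{[b]}=(1-\nu)q^{[b-1]}+s^2q^{[b-2]}$. In normal coordinates
$$
\nabla q=-\tfrac12\CE,\qquad|\nabla q|^2=\tfrac14|Y|^2,\qquad
\Delta q=-\tfrac n2-\tfrac12\CE\log\theta\,.
$$
Since $q\cdot q^{[b-2]}=(b-1)q^{[b-1]}$, it follows for any $u=u(Y)$ that
$$
(L_--\Delta)\big(u\,q^{[b]}\big)
=q^{[b-1]}\big(\CE+b-a+\tfrac12\CE\log\theta\big)u-q^{[b]}\Delta u\,.
$$
Take $u=u_k$, $b=a+k$ and sum over $k$. By \eqref{transport} the sum
telescopes, so $L_-G=\Delta G$. Green's formula for the pulled back metric now
gives
\begin{equation}\label{EPD}
L_+\CM_sF=\CM_s\Delta F\,.
\end{equation}

By \eqref{M}, the function $s\mapsto\CM_sF(x)$ is smooth at $s=0$, with value
$F(x)/\Gamma(\nu+1)$. So \eqref{EPD} integrates to
$$
\CM_sF=\frac F{\Gamma(\nu+1)}+\CI(\CM_\bullet\Delta F)(s),\qquad
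\CI h(s)=4\int_0^s\!\int_0^\sigma\Big(\frac\tau\sigma\Big)^{2\nu+1}
h(\tau)\,d\tau\,d\sigma\,.
$$
The operator $\CI$ has a positive kernel, and
$\CI^k1=\Gamma(\nu+1)s^{2k}/(k!\,\Gamma(\nu+k+1))$. Iterating $N$ times, we
obtain
$$
\Big\|\CM_sF-\sum_{k<N}\frac{s^{2k}\Delta^kF}{k!\,\Gamma(\nu+k+1)}\Big\|
\le\frac{C\,s^{2N}\,\|\Delta^NF\|}{N!\,\Gamma(\nu+N+1)}\,.
$$
The right side tends to zero because $F$ is band limited.
\end{proof}

\section{Gutzmer's formula}

\subsection{The weight function}

The geodesic segment from $\gamma_v(-s)$ to $\gamma_v(s)$ corresponds to the
tangent vector $2s\,\Phi_{-s}v$. Put
$$
B_k(s,v)=A_k(2s\,\Phi_{-s}v)\,.
$$
Then $B_k(s,cv)=B_k(cs,v)$ for real $c$. For $|v|\le1$ and a parallel frame
along $\gamma_v$, we have $B_k(s,v)=A_k(\sigma,Y)$ with $\sigma=-s$ and
$Y=2sv$. By Lemma \ref{coeff}, therefore, $B_k$ extends holomorphically in $s$
to $|s||v|<\rho/8$, with $|B_k|\le C_0^{k+1}k!$. The extension is continuous
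in $v$ by Vitali's theorem.

For $0<r\le r_0$, $a\ge0$ and $v\in X_{r_0}$ we define
\begin{equation}\label{w}
w_r^a(v)=\pi^{-n/2}\sum_{k=0}^\infty(-1)^k\operatorname{Re}B_k(i,v)\,
(r^2-|v|^2)^{[a+k]},\qquad w_r=w_r^0\,.
\end{equation}
This function is invariant under the isometries of $M$.

\begin{lem}\label{pos}
If $r_0$ is small enough, then for all $0<r\le r_0$ and $a\ge0$
$$
\tfrac12\,(r^2-|v|^2)^{[a]}\le\pi^{n/2}w_r^a(v)\le2\,(r^2-|v|^2)^{[a]}\,.
$$
\end{lem}

\begin{proof}
We have $B_0(i,v)=1+O(r_0^2)$ and $q^{[a+k]}\le q^{[a]}q^k/k!$. So the terms
with $k\ge1$ contribute at most
$(r^2-|v|^2)^{[a]}\sum_{k\ge1}C_0^{k+1}r_0^{2k}$.
\end{proof}

This fixes $r_0$.

\subsection{The weighted Bergman space}

For a positive continuous function $W$ on $X_r$, let $\CB(X_r,W)$ be the
Hilbert space of holomorphic functions in $L^2(X_r,W\,dv)$. We come to the
main result.

\begin{thm}\label{gutzmer}
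Let $0<r\le r_0$, $a\ge0$ and $\nu=a+\frac n2$. Restriction to $M$ is a
bijection of $\CB(X_r,w_r^a)$ onto the space of all $F\in L^2(M)$ with
$\int\psi_\nu(r\lambda)\,d\mu_F(\lambda)<\infty$, and
\begin{equation}\label{G}
\int_{X_r}|F(v)|^2\,w_r^a(v)\,dv
=r^{2\nu}\int_0^\infty\psi_\nu(r\lambda)\,d\mu_F(\lambda)\,.
\end{equation}
\end{thm}

\begin{proof}
Let $F\in\CB(X_r,w_r^a)$. By Lemma \ref{pos}, $F$ is square integrable on
$X_{r'}$ for every $r'<r$, so Lemma \ref{max} applies. For complex $s$ with
$|s|<r$ set
$$
S(s)=\pi^{-n/2}\int_{|v|<1}F(\gamma_v(s))\,\overline{F(\gamma_v(-\bar s))}\,
\sum_{k=0}^\infty s^{2k}B_k(s,v)\,(1-|v|^2)^{[a+k]}\,dv\,.
$$
The integrand is holomorphic in $s$. For $|s|\le r''<r$ it is bounded by
$C\,F^*(v/|v|)^2$, which is integrable over $\{v\in TM:|v|<1\}$. Hence $S$ is
holomorphic on the disk $|s|<r$. We evaluate it on the two axes.

Let $s$ be real, and substitute $v=\Phi_sv'$. This preserves $|v|$ and $dv$.
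It turns $\gamma_v(s)$ into $\gamma_{v'}(2s)$, $\gamma_v(-s)$ into the base
point of $v'$, and $B_k(s,v)$ into $A_k(2sv')$. So by Proposition \ref{mean}
\begin{equation}\label{real}
S(s)=\la\CM_sF,F\ra=\int\psi_\nu(is\lambda)\,d\mu_F(\lambda)\,.
\end{equation}

Let $s=i\tau$ with $0<\tau<r$. Then $-\bar s=s$, and by \eqref{leaf} the two
factors involving $F$ give $|F(\tau v)|^2$. Moreover
$B_k(i\tau,v)=B_k(i,\tau v)$. Taking $\tau v$ as the new variable, we find
\begin{equation}\label{imag}
\operatorname{Re}S(i\tau)=\tau^{-2\nu}\int_{X_\tau}|F|^2\,w_\tau^a\,dv\,.
\end{equation}

By \eqref{psi} and \eqref{real}, on the real axis $S$ is the Fourier transform
of a finite positive measure. Up to a constant, this measure is the image of
$(1-\eta^2)^{\nu-1/2}\,d\eta\,d\mu_F(\lambda)$ under
$(\eta,\lambda)\mapsto2\eta\lambda$. A positive measure whose Fourier
transform is smooth at $0$ has moments of all orders. Thus all
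$m_k=\int\lambda^{2k}\,d\mu_F$ are finite, and we may differentiate under the
integral in \eqref{real}. The Taylor series of $S$ is therefore
$$
S(s)=\sum_{k=0}^\infty\frac{(-1)^km_k\,s^{2k}}{k!\,\Gamma(\nu+k+1)}
\qquad(|s|<r).
$$
At $s=i\tau$ all terms are non-negative, and their sum is
$\int\psi_\nu(\tau\lambda)\,d\mu_F$. Together with \eqref{imag}, this proves
\eqref{G} with $\tau$ in place of $r$. Now let $\tau$ increase to $r$. On the
left use dominated convergence, as $w_\tau^a\le4w_r^a$, and on the right use
monotone convergence. We obtain \eqref{G}. In particular, restriction is
injective.

Conversely, let $F\in L^2(M)$ with $\int\psi_\nu(r\lambda)\,d\mu_F<\infty$,
and put $F_N={\mathbf 1}_{[0,N]}(D)F$. By Lemma \ref{band} each $F_N$ extends
to an element of $\CB(X_r,w_r^a)$. By \eqref{G} these elements form a Cauchy
sequence. It converges in $\CB(X_r,w_r^a)$, hence locally uniformly on $X_r$.
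Since $F_N\to F$ in $L^2(M)$, the limit extends $F$.
\end{proof}

The case $a=0$ is \eqref{main}.

\subsection{Compact manifolds and uniqueness of the weight}

\begin{cor}\label{compact}
Let $M$ be compact, and let $(\varphi_j)$ be an orthonormal basis of $L^2(M)$
with $D\varphi_j=\lambda_j\varphi_j$. Then $(\varphi_j)$ is an orthogonal
basis of $\CB(X_r,w_r^a)$, with
\begin{equation}\label{orth}
\int_{X_r}\varphi_j\,\overline{\varphi_k}\;w_r^a\,dv
=\delta_{jk}\,r^{2\nu}\psi_\nu(r\lambda_j)\,.
\end{equation}
The Bergman kernel is therefore
$r^{-2\nu}\sum_j\psi_\nu(r\lambda_j)^{-1}\varphi_j(v)\overline{\varphi_j(v')}$.
If $r<r_0$, then $w_r^a\,dv$ is the only complex measure on $\overline{X_r}$
which satisfies \eqref{orth}.
\end{cor}

\begin{proof}
Everything except uniqueness follows from Theorem \ref{gutzmer} by
polarization. Choose $r<r'<r_0$. Each $F\in\CO(X_{r_0})$ lies in
$\CB(X_{r'},w_{r'})$, so its eigenfunction expansion converges uniformly on
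$\overline{X_r}$. Hence two measures which satisfy \eqref{orth} agree on all
products $F_1\overline{F_2}$ with $F_1,F_2\in\CO(X_{r_0})$. The manifold
$X_{r_0}$ is Stein, because $|v|^2$ is strictly plurisubharmonic
\cite{GS,LS}. So by the Stone--Weierstrass theorem these products span a dense
subspace of $C(\overline{X_r})$.
\end{proof}

\begin{ex}\label{three}
Let $n=3$ and let $M$ have constant curvature $\kappa=\pm1$. Then
$\theta^{1/2}=\sin(\sqrt\kappa\,|Y|)/(\sqrt\kappa\,|Y|)$ and $P1=\kappa$. Hence
$h_k=\kappa^k/k!$, and on $X_r$
$$
w_r(v)=\pi^{-3/2}\,\frac{\sinh(2\sqrt\kappa\,|v|)}{2\sqrt\kappa\,|v|}\,
J_0\Big(2\sqrt{\kappa(r^2-|v|^2)}\Big)\,.
$$
For large $r$ this expression changes sign. So Lemma \ref{pos} needs a bound
on the radius even for the round sphere.
\end{ex}

\section{The image of $\CH_t$}

In this section $t>0$ and $\nu=n/2$.

\subsection{The isometry formula}

The function $e^{-2t\lambda^2}\psi_\nu(r_0\lambda)$ is bounded. So Theorem
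\ref{gutzmer} shows that the heat kernel transform
$$
\CH_t:L^2(M)\to\CO(X_{r_0}),\qquad f\mapsto e^{t\Delta}f,
$$
is well defined, injective and continuous, on a tube which does not depend on
$t$. A function $F\in\CO(X_{r_0})$ is determined by $F|_M$. It equals
$\CH_tf$ for some $f$ precisely when $F|_M\in L^2(M)$ and
$\int e^{2t\lambda^2}d\mu_F<\infty$, and this integral is then $\|f\|^2$. Put
$$
\CG_F(r)=\int_{X_r}|F|^2\,w_r\,dv,\qquad
d\omega_t(r)=\frac{e^{-r^2/2t}}{t\,(2t)^{n/2}}\;r\,dr\,.
$$
Termwise integration of \eqref{psi} gives
\begin{equation}\label{gauss}
\int_0^\infty r^n\psi_\nu(r\lambda)\,d\omega_t(r)=e^{2t\lambda^2}\,.
\end{equation}

\begin{thm}\label{image}
A function $F\in\CO(X_{r_0})$ belongs to $\im\CH_t$ if and only if $\CG_F$
agrees, for all small $r>0$, with a real analytic function $\CG_F^\sim$ on
$(0,\infty)$ which is integrable for $\omega_t$. If $F=\CH_tf$, then
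$$
\|f\|^2=\int_0^\infty\CG_F^\sim(r)\,d\omega_t(r)\,.
$$
\end{thm}

\begin{proof}
If $F=\CH_tf$, then $\int\psi_\nu(r\lambda)\,d\mu_F$ is an entire function of
$r$. The assertions follow from Theorem \ref{gutzmer} and \eqref{gauss}.

Conversely, suppose that $\CG_F^\sim$ exists. By Theorem \ref{gutzmer} we have
$F|_M\in L^2(M)$, and for small $r$
$$
r^{-n}\CG_F^\sim(r)=\sum_{k=0}^\infty
\frac{r^{2k}}{k!\,\Gamma(\nu+k+1)}\int\lambda^{2k}\,d\mu_F\,.
$$
The coefficients are non-negative. By Pringsheim's theorem, a finite radius of
convergence would be a singular point of the left side. So the series
converges everywhere, and
$\CG_F^\sim(r)=r^n\int\psi_\nu(r\lambda)\,d\mu_F$ for all $r>0$. By
\eqref{gauss} we get
$\int e^{2t\lambda^2}d\mu_F=\int\CG_F^\sim\,d\omega_t<\infty$.
\end{proof}

\subsection{A unitary transform with positive weight}

For $0<R\le r_0$ define
$$
W_{t,R}=\int_0^Rw_r\,d\omega_t(r),\qquad
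\beta_{t,R}(\lambda)=e^{-2t\lambda^2}\int_0^Rr^n\psi_\nu(r\lambda)\,
d\omega_t(r)\,.
$$
By Lemma \ref{pos}, the weight $W_{t,R}$ is positive on $X_R$. It lies within
a factor $2$ of the truncated Gaussian
$(2\pi t)^{-n/2}(e^{-|v|^2/2t}-e^{-R^2/2t})$.

\begin{thm}\label{unitary}
The operator $\beta_{t,R}(D)^{-1/2}e^{t\Delta}$, followed by holomorphic
extension, is a unitary map of $L^2(M)$ onto $\CB(X_R,W_{t,R})$. Moreover
$0<\beta_{t,R}<1$, and
$$
1-\beta_{t,R}(\lambda)\le2^{\frac n2+1}\,e^{-(R-2t\lambda)^2/4t}
\qquad(0\le2t\lambda\le R).
$$
\end{thm}

\begin{proof}
Put $m(\lambda)=e^{2t\lambda^2}\beta_{t,R}(\lambda)$, so that $m\ge m(0)>0$. A
function $F\in\CB(X_R,W_{t,R})$ lies in $\CB(X_r,w_r)$ for all $r<R$.
Integrating \eqref{G} against $\omega_t$ shows that its squared norm is
$\int m\,d\mu_F$. Conversely, if $F\in L^2(M)$ and $\int m\,d\mu_F<\infty$,
then Theorem \ref{gutzmer} extends $F$ to every $X_r$ with $r<R$. The same
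integration puts $F$ in $\CB(X_R,W_{t,R})$. Hence $m(D)^{-1/2}$ is unitary
onto this space.

For a unit vector $e\in\R^{n+2}$, the mean of $e^{2x\la e,\cdot\ra}$ over the
unit sphere is $\Gamma(\nu+1)\psi_\nu(x)$. Polar coordinates therefore show
that $\beta_{t,R}(\lambda)$ is the probability that
$|2t\lambda e+\sqrt t\,Z|<R$, where $Z$ is a standard Gaussian vector in
$\R^{n+2}$. Thus $1-\beta_{t,R}(\lambda)$ is at most the probability that
$|Z|\ge(R-2t\lambda)/\sqrt t$. The estimate follows from Markov's inequality,
since $e^{|Z|^2/4}$ has expectation $2^{n/2+1}$.
\end{proof}

\begin{rem}
In Example \ref{three} the integral defining $W_{t,R}$ makes sense for
$R=\infty$, and equals
$$
(2\pi t)^{-3/2}\,e^{-2\kappa t}\,e^{-|v|^2/2t}\,
\frac{\sinh(2\sqrt\kappa\,|v|)}{2\sqrt\kappa\,|v|}\,.
$$
For $\kappa=1$ this is Hall's weight for $SU(2)$ \cite{H}. For $\kappa=-1$ it
is the weight of \cite{HM1,HM2}. The correction $\beta_{t,R}(D)^{-1/2}$ cannot
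be avoided in general by passing to the full complexification, since for the
Heisenberg group no invariant non-negative weight makes $\CH_t$ isometric
\cite[Theorem 6.2]{KTX}.
\end{rem}

\subsection{The image on a fixed tube}

The analytic continuation in Theorem \ref{image} can be replaced by a monotone
limit, at the price of weights which need not be positive. For $0\le j\le k$
and $\tau\ge1$ put
\begin{align*}
c_{kj}&=(-1)^j\binom kj\frac{\Gamma(\nu+k+j)}{\Gamma(\nu+k)}\,,\\
b_k(\tau)&=(\nu+2k)\sum_{m=0}^k(-1)^{k-m}\,
\frac{\Gamma(\nu+k+m)}{m!\,(k-m)!}\,\tau^m\,,
\end{align*}
and let $p_k(x)=x^{2k}\psi_{\nu+2k}(x)$.

\begin{lem}\label{neumann}
One has $p_k=\sum_{j=0}^kc_{kj}\psi_{\nu+j}$. For $\tau\ge1$ all $b_k(\tau)$
are positive, and $e^{\tau x^2}=\sum_kb_k(\tau)p_k(x)$ for $x\in\R$.
\end{lem}

\begin{proof}
Write $y^{\underline k}=y(y-1)\cdots(y-k+1)$. On comparing coefficients of
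$x^{2m}$, the first assertion becomes Vandermonde's identity
$$
m^{\underline k}=\sum_{j=0}^k\binom kj(-\nu-k)^{\underline j}\,
(m+\nu+k)^{\underline{k-j}}\,.
$$
In the alternating sum for $b_k$, the moduli of consecutive terms have ratio
$\tau(\nu+k+m)(k-m)/(m+1)>1$, and the last term is positive. So $b_k>0$.

Next we use the classical expansion \cite[\S5.2]{W}
$$
(z/2)^\mu=\sum_{j=0}^\infty\frac{(\mu+2j)\,\Gamma(\mu+j)}{j!}\,
J_{\mu+2j}(z)\qquad(\mu>0).
$$
With $\mu=\nu+2m$ and $z=2ix$ it reads
$$
x^{2m}=\sum_{k\ge m}(-1)^{k-m}(\nu+2k)\,
\frac{\Gamma(\nu+k+m)}{(k-m)!}\,p_k(x)\,.
$$
Multiply by $\tau^m/m!$ and sum over $m$. This gives the last assertion as an
identity of formal power series. As all $b_kp_k$ have non-negative Taylor
coefficients, it holds for every real $x$.
\end{proof}

Fix $r<r_0$ with $r^2\le2t$, and define bounded real functions on $X_r$ by
\begin{equation}\label{V}
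V_{t,N}=\sum_{k=0}^Nb_k(2t/r^2)\sum_{j=0}^kc_{kj}\,r^{-n-2j}\,w_r^j\,.
\end{equation}

\begin{thm}\label{signed}
Let $F$ be holomorphic and square integrable on $X_r$. The numbers
$\int_{X_r}|F|^2V_{t,N}\,dv$ are non-negative and non-decreasing in $N$. They
are bounded if and only if $F=\CH_tf$ on $X_r$ for some $f\in L^2(M)$. In that
case
$$
\|f\|^2=\lim_{N\to\infty}\int_{X_r}|F(v)|^2\,V_{t,N}(v)\,dv\,.
$$
\end{thm}

\begin{proof}
Apply Theorem \ref{gutzmer} with $a=0,\dots,N$. By Lemma \ref{neumann},
$$
\int_{X_r}|F|^2\,V_{t,N}\,dv
=\int\sum_{k=0}^Nb_k(2t/r^2)\,p_k(r\lambda)\,d\mu_F(\lambda)\,.
$$
The integrand on the right is non-negative and increases to
$e^{2t\lambda^2}$.
\end{proof}

\subsection{Inversion}

One can also recover $f$ by integrating over the fibers of the tube. For
compact manifolds, inversion formulas for the heat equation were studied in
\cite{GLS}. Keep $r$ as above and put
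$$
\widetilde w_r^{\,j}(v)=\pi^{-n/2}\sum_{k=0}^\infty
\big(-\tfrac14\big)^kA_k(iv)\,(r^2-|v|^2)^{[j+k]}\,,
$$
where $A_k$ is continued holomorphically in each fiber. Define
$\widetilde V_{t,N}$ by \eqref{V}, with $\widetilde w_r^{\,j}$ in place of
$w_r^j$ and $4t/r^2$ in place of $2t/r^2$.

\begin{thm}
If $F=\CH_tf$, then, with convergence in $L^2(M)$,
$$
f(x)=\lim_{N\to\infty}\int_{T_xM\cap X_r}F(v)\,\widetilde V_{t,N}(v)\,dv\,.
$$
\end{thm}

\begin{proof}
By Lemmas \ref{max} and \ref{coeff}, formula \eqref{M} defines an
$L^2(M)$-valued holomorphic function of $s$ for $|s|<r_0/2$. So Proposition
\ref{mean}, applied to $F$ with $a=j$, persists at $s=ir/2$. There it says
$$
\int_{T_xM\cap X_r}F\,\widetilde w_r^{\,j}\,dv
=r^{n+2j}\,\psi_{\nu+j}(rD/2)F(x)\,.
$$
Hence the integral in the theorem equals $m_N(D)f(x)$, where
$$m_N(\lambda)=e^{-t\lambda^2}\sum_{k\le N}b_k(4t/r^2)\,p_k(r\lambda/2)\,.$$
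By Lemma \ref{neumann} the $m_N$ are non-negative and increase to $1$.
\end{proof}

\renewcommand{\theequation}{\thesection.\arabic{equation}}
\section{Gutzmer's formula for unitary representations}
\setcounter{equation}{0}

Let $M=G$ be a connected Lie group with a left invariant metric, and let
$Y_1,\dots,Y_n$ be an orthonormal basis of $\g=T_1G$. Put
$\chi(g)=(\det\operatorname{Ad}g)^{1/2}$, so that $\chi=1$ if $G$ is
unimodular. For a unitary representation $(\pi,E)$ of $G$ and $\xi\in E$ set
$$
F_\xi(g)=\chi(g)\pi(g)\xi,\qquad
D_\pi^2=-\sum_jd\pi(Y_j)^2+\frac14\sum_j(\tr\ad Y_j)^2\,.
$$
By Nelson \cite{N}, $D_\pi^2$ is essentially self-adjoint on the smooth
vectors, and these are the vectors in the domain of all powers of its closure.
Let $\mu_\xi$ be the spectral measure of its non-negative square root $D_\pi$.

\begin{thm}\label{rep}
Let $0<r\le r_0$, $a\ge0$ and $\nu=a+\frac n2$. The function $F_\xi$ has a
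holomorphic extension to $X_r$ for which the left side of
\begin{equation}\label{Grep}
\int_{Y\in\g,\ |Y|<r}\|F_\xi(Y)\|^2\,w_r^a(Y)\,dY
=r^{2\nu}\int_0^\infty\psi_\nu(r\lambda)\,d\mu_\xi(\lambda)
\end{equation}
is finite if and only if the right side is finite. In that case \eqref{Grep}
holds.
\end{thm}

\begin{proof}
For left Haar measure one has $\int c(gg')\,dg=\chi(g')^2\int c(g)\,dg$. Hence
$\operatorname{div}Y_j=-\tr\ad Y_j$ and
$\Delta=\sum_j(Y_j^2-(\tr\ad Y_j)Y_j)$. It follows that
$\Delta F_\xi=-F_{D_\pi^2\xi}$ for smooth vectors $\xi$.

Call a function $h$ on $TG$ {\it equivariant} if $h(gv)=\chi(g)^2h(v)$. In the
left trivialization $TG=G\times\g$ we have $dv=dg\,dY$, and the geodesic flow
has the form $\Phi_s(g,Y)=(g\gamma_Y(s),\Psi_sY)$. Apply \eqref{liou} to the
function $c(g)h(1,Y)$, where $c\ge0$ and $\int c\,dg=1$. For equivariant $h$,
non-negative or integrable over $\g$, this gives
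\begin{equation}\label{liou2}
\int_\g h(Y)\,dY=\int_\g\chi(\gamma_Y(s))^2\,h(\Psi_sY)\,dY
=\int_\g h(\Phi_sY)\,dY\,.
\end{equation}

Now repeat the proofs of Lemmas \ref{band} and \ref{max}, Proposition
\ref{mean} and Theorem \ref{gutzmer} with the following substitutions. Replace
$L^2(M)$ by $\{F_\xi:\xi\in E\}$ with the norm $\|F_\xi(1)\|$, and $D$ by
$D_\pi$. Replace products $F\overline{F'}$ by inner products in $E$. Replace
every integral over a subset of $TG$ by the integral over its fiber at $1$.

The group acts on $X_r$ by biholomorphisms, so a holomorphic extension
satisfies $F_\xi(gv)=\chi(g)\pi(g)F_\xi(v)$. Thus all integrands in those
proofs are equivariant, and each use of \eqref{liou} becomes a use of
\eqref{liou2}. For the same reason, convergence in the norm \eqref{Grep}
implies local $L^2$ convergence on $X_r$. The operators $\CM_s$ commute with
left translations, and so they preserve the space of the $F_\xi$. In Lemma
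\ref{band}, apply the elliptic estimate to the coordinates of $U$ in an
orthonormal basis of $E$ and add the squares. In Lemma \ref{max}, use that
$\|h\|^{1/n}$ is subharmonic for a holomorphic $E$-valued $h$. The remaining
steps are unchanged.
\end{proof}

\begin{rem}
Goodman \cite{G} showed that $\xi$ is an analytic vector if and only if it lies
in the domain of $e^{\tau D_\pi}$ for some $\tau>0$. Theorem \ref{rep}
identifies the radius, uniformly in $\pi$. For $r\le r_0$, the function
$F_\xi$ extends holomorphically to $X_r$ if and only if $\xi$ lies in the
domain of $e^{\tau D_\pi}$ for every $\tau<r$.
\end{rem}

\end{document}
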